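\documentclass[12pt,a4paper]{article}

\usepackage[numbers]{natbib}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\td}{trdeg}
\newcommand{\C}{\mathfrak C}
\newcommand{\p}{\mathfrak p}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\title{The Cardinalities of Quasiminimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
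We determine in which cardinalities a countable first-order theory can have
quasiminimal models. There are four possibilities: none, only $\aleph_1$, the
uncountable cardinals up to $2^{\aleph_0}$, and all uncountable cardinals. Thus
the Hanf number for the existence of quasiminimal models is exactly
$(2^{\aleph_0})^+$. For models with a given strongly regular generic type we say
exactly when each case occurs. In the last case the theory has, after naming
countably many constants, a quasiminimal excellent class of models. This applies
to ACFA and to every stable theory with a strongly regular type. These results
answer questions of Haykazyan.
\end{abstract}

\section{Introduction}

A structure is {\em quasiminimal} if it is uncountable and cannot be split into
two uncountable definable subsets. The best understood examples are the
uncountable members of Zilber's quasiminimal excellent classes \cite{zilber}.
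Such a class has one member in each uncountable cardinality. In this paper we
show that every quasiminimal structure larger than the continuum, in a countable
language, is elementarily equivalent to a reduct of one of these examples.

Pillay and Tanovi\'c \cite{pt} related quasiminimality to strongly regular types
in arbitrary theories. They showed in particular that the generic type of a
quasiminimal structure of cardinality at least $\aleph_2$ extends to a symmetric
strongly regular type. Haykazyan \cite{hay} went in the opposite direction. From
a definable strongly regular type he built a quasiminimal model of cardinality
$\aleph_1$. He obtained arbitrarily large ones when the theory is stable, or when
it has definable Skolem functions and the type is symmetric. For
$\omega$-stable theories he obtained a quasiminimal excellent class. He also
bounded the Hanf number for the existence of quasiminimal models by
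$\beth_{\omega_1}$. (Vaught's theorem on cardinals far apart \cite{vaught},
applied to an expansion that enumerates the countable definable sets, lowers this
to $\beth_\omega$.) His paper ends with several questions. Is the Hanf number
$\aleph_2$? Does a symmetric strongly regular type suffice for arbitrarily large
quasiminimal models? What happens in simple theories, and in ACFA in particular?
Can excellence be obtained from less than $\omega$-stability, for instance from
superstability and NOTOP?

Our main result (Theorem~\ref{main}) gives the exact range of cardinalities of
quasiminimal models with a given strongly regular generic type. There is always
a model of cardinality $\aleph_1$, even if the type is not definable. If the type
is asymmetric, there is no larger one. If it is symmetric, there is one of
cardinality $2^{\aleph_0}$. To pass the continuum it is necessary and sufficient
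that, in addition, closed sets be stably embedded in the sense of
Definition~\ref{se}. In that case there is a quasiminimal excellent class, and so
a model in every uncountable cardinality. It follows that the Hanf number is
$(2^{\aleph_0})^+$ (Theorem~\ref{hanf}). It equals $\aleph_2$ if and only if the
continuum hypothesis holds.

The other questions are answered as well. There is a supersimple theory with a
symmetric strongly regular type whose quasiminimal models stop at the continuum
(Proposition~\ref{example}). On the other hand, we obtain quasiminimal excellent
classes for all stable theories with a strongly regular type
(Corollary~\ref{stable}) and for all completions of ACFA, in any characteristic
(Theorem~\ref{acfa}).

Two earlier methods are important here. Our model of size continuum is built by
Shelah's splitting technique \cite{shelah}, which Baldwin and Laskowski \cite{bl}
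developed and applied to pregeometries in order to construct atomic models. Above
the continuum we use the theorem of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby
\cite{bhhkk}, which reduces excellence to a homogeneity property of one countable
structure. The cardinal $(2^{\aleph_0})^+$ has a related role in \cite{bls},
where an $\aleph_1$-categorical atomic class with a model of that size is shown
to be $\omega$-stable.

\section{Preliminaries}

Throughout, $T$ is a complete theory with infinite models in a countable
one-sorted language $L$, and $\C$ is its monster model. Parameter sets $A, B$ and
models $M, N$ are small, though their closures, defined below, need not be. Tuples
$\bar a, \bar b, \dots$ are finite. Definable means definable with parameters.

Let $\p \in S_1(\C)$ be a non-algebraic $\emptyset$-invariant type. We call a
formula in one variable, or the set it defines, {\em thin} if it is not in $\p$.
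The {\em closure} of $A$ is the union of the thin $A$-definable sets:
$$\cl(A) = \{b \in \C : b \not\models \p|_A\}.$$
A finite union of thin sets is thin. So by compactness any definable subset of
$\cl(A)^n$ lies in $X^n$ for a single thin $A$-definable set $X$.

A {\em Morley sequence} over $A$ is a sequence in which every term realises the
restriction of $\p$ to $A$ and the earlier terms. By invariance its type over $A$
depends only on its length.

\begin{definition}
The type $\p$ is {\em strongly regular} if $\p|_A \vdash \p|_{\cl(A)}$ for all
$A$. It is {\em symmetric} if its Morley sequences are totally indiscernible. A
model $N$ is {\em $\p$-quasiminimal} if it is uncountable and $\cl(A) \cap N$ is
countable for every finite $A \subseteq N$.
\end{definition}

Thus, as in \cite{hay}, a strongly regular type is always an
$\emptyset$-invariant $1$-type that is strongly regular via the formula $x = x$.
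Strong regularity and symmetry are preserved when countably many constants are
named. A model is $\p$-quasiminimal exactly when it is quasiminimal and its
cocountable definable subsets are those in $\p$. This property passes to
uncountable elementary substructures.

\begin{fact}[\cite{pt}; see also Section 2 of \cite{hay}]
\label{ptfact}
\leavevmode
\begin{enumerate}
\item If $\p$ is strongly regular, then $\cl$ is a closure operator. If $\p$ is
also symmetric, then $\cl$ is a pregeometry and $\p$ is $\emptyset$-definable.
\item Let $N$ be quasiminimal with $|N| > \aleph_1$. After naming countably many
elements of $N$, there is a symmetric strongly regular type $\p$ such that $N$ is
$\p$-quasiminimal.
\end{enumerate}
\end{fact}

For the rest of this section let $\p$ be symmetric and strongly regular.
Independence, bases and dimension refer to $\cl$. We write $\bar b \ind_A B$ for
$\dim(\bar b/AB) = \dim(\bar b/A)$. As in any pregeometry, this relation is
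symmetric and transitive. A sequence is independent over $B$ if and only if it
is a Morley sequence over $B$. Hence {\em two sequences of the same length, each
independent over $B$, are conjugate under $\Aut(\C/B)$}. We shall use this
constantly.

\begin{lemma}
\label{finsat}
Let $A$ have infinite dimension.
\begin{enumerate}
\item If $\bar b \ind_A B$, then every formula in $\tp(\bar b/AB)$ is satisfied
by a tuple from $\cl(A)$.
\item If $A \subseteq N \preceq \C$ (possibly $N = \C$), then $\cl(A) \cap N
\preceq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the formula have parameters $\bar c \in A$ and $\bar d \in B$. Let $\bar
a \subseteq \bar b$ be a basis of $\bar b$ over $A$, and enlarge $\bar c$ so that
$\bar b \in \cl(\bar c \bar a)$. By assumption $\bar a$ is independent over $\bar
c \bar d$. As $A$ has infinite dimension, an automorphism over $\bar c \bar d$
moves $\bar a$ into $A$. It moves $\bar b$ into $\cl(A)$.

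(2) Consider a consistent formula in one variable with parameters $\bar c \in
\cl(A) \cap N$. If it is thin, its realisations in $N$ lie in $\cl(A)$. If not,
any element of $A \setminus \cl(\bar c)$ satisfies it. So the Tarski--Vaught test
applies.
\end{proof}

\section{Theories with a Strongly Regular Type}

Here $\p$ is any strongly regular type. The construction in \cite[Section
3]{hay} uses the definability of $\p$ to axiomatise a class of pairs of models.
We avoid this assumption by using a chain of extensions obtained by omitting
types, in the manner of Keisler \cite{keisler}.

\begin{lemma}
\label{omit}
Every countable model $M$ has a countable proper elementary extension $N$ with
$\cl(M) \cap N = M$.
\end{lemma}

\begin{proof}
Let $a \models \p|_M$. For each thin $\theta(x) \in L(M)$ consider
$$\pi_\theta(x) = \{\theta(x)\} \cup \{x \neq m : m \in M\}.$$
Suppose that $\phi(x, y) \in L(M)$ and that $\phi(x, a)$ is consistent and
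implies $\theta(x)$. Since $a$ realises $\p|_{\cl(M)}$, we have
$$\phi(\C, a) = \{b \in \theta(\C) : \phi(b, y) \in \p\}.$$
The right hand side is invariant under $\Aut(\C/M)$. So $\phi(\C, a)$ is a
nonempty $M$-definable set, and it meets $M$. Thus no $\pi_\theta$ is isolated
over $Ma$. The omitting types theorem gives a countable model $N \supseteq Ma$
omitting all of them.
\end{proof}

\begin{theorem}
\label{alephone}
If $\p$ is strongly regular, then $T$ has a $\p$-quasiminimal model of
cardinality $\aleph_1$. If it has a larger one, then $\p$ is symmetric.
\end{theorem}

\begin{proof}
Use Lemma~\ref{omit} to build a strictly increasing continuous elementary chain
$(M_\alpha : \alpha < \omega_1)$ of countable models with $\cl(M_\alpha) \cap
M_{\alpha+1} = M_\alpha$. By induction on $\beta \geq \alpha$ we have
$\cl(M_\alpha) \cap M_\beta = M_\alpha$. So the union is $\p$-quasiminimal.

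The second assertion is essentially in \cite{pt}, and we recall the argument. Let
$N$ be $\p$-quasiminimal with $|N| > \aleph_1$. Take a Morley sequence $\bar c
\in N$ of any finite length, and $A \subseteq N$ of cardinality $\aleph_1$. There
are $b \in N \setminus \cl(A \bar c)$ and $a \in A \setminus \cl(\bar c b)$. Then
both $\bar c a b$ and $\bar c b a$ are Morley sequences. It follows that
exchanging two adjacent terms of any Morley sequence gives a Morley sequence.
Hence $\p$ is symmetric.
\end{proof}

\section{Theories with a Symmetric Type}

We now suppose that $\p$ is symmetric as well as strongly regular, and construct
a model of size continuum. The construction is a variant of that of Baldwin and
Laskowski \cite{bl}; see in particular their Section 6.2. The model is a directed
union of countable pieces indexed by finite subsets of $2^\omega$. For
quasiminimality we have to make sure that each piece is closed in the whole
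model.

\begin{lemma}
\label{split}
Let $a_1, \dots, a_n$ be independent and let $B \subseteq \cl(a_1, \dots, a_n)$
be finite. There are an independent family $(a_i^j : 1 \leq i \leq n,\ j < 2)$
and automorphisms $f_\epsilon$ of $\C$, for $\epsilon : \{1, \dots, n\} \to 2$,
such that
\begin{itemize}
\item $f_\epsilon(a_i) = a_i^{\epsilon(i)}$;
\item if $t \subseteq \{1, \dots, n\}$ and $b \in B \cap \cl(a_i : i \in t)$,
then $f_\epsilon(b)$ depends only on $\epsilon|_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a_i^0 = a_i$ and choose the $a_i^1$ so that the whole family is independent.
Let $D_i = \{a_l^j : l \neq i,\ j < 2\}$. Starting with $B_0 = B$, we define
finite sets $B_i$ and automorphisms $g_i$. Both $a_i^0$ and $a_i^1$ lie outside
$\cl(D_i)$. So there is $g_i$ that sends $a_i^0$ to $a_i^1$ and fixes $D_i \cup
(B_{i-1} \cap \cl(D_i))$ pointwise. Put $B_i = B_{i-1} \cup g_i(B_{i-1})$.
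Finally let
$$f_\epsilon = g_n^{\epsilon(n)} \circ \dots \circ g_1^{\epsilon(1)}.$$
The first condition is clear. For the second, let $i \notin t$. The image of $b$
under $g_{i-1}^{\epsilon(i-1)} \circ \dots \circ g_1^{\epsilon(1)}$ lies in
$B_{i-1} \cap \cl(D_i)$, so $g_i$ fixes it. Thus changing $\epsilon(i)$ does not
change $f_\epsilon(b)$.
\end{proof}

\begin{theorem}
\label{continuum}
If $\p$ is symmetric and strongly regular, then $T$ has a $\p$-quasiminimal model
of cardinality $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Name a countably infinite Morley sequence by constants. By Lemma~\ref{finsat},
every closed set is now an elementary substructure of $\C$. List the formulas as
$(\phi_i(x, \bar y_i) : i < \omega)$.

For each $k < \omega$ we choose an independent family $(a_s : s \in 2^k)$ and a
finite set $B_k$ with
$$\{a_s : s \in 2^k\} \subseteq B_k \subseteq \cl(a_s : s \in 2^k).$$
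Begin with $B_0 = \{a_\emptyset\}$, where $a_\emptyset \notin \cl(\emptyset)$.
Given level $k$, Lemma~\ref{split} provides elements $a_{s^\frown j} = a_s^j$ and
automorphisms $f^k_\epsilon$ for $\epsilon : 2^k \to 2$. Let $B_k' =
\bigcup_\epsilon f^k_\epsilon(B_k)$. For each $i \leq k$ and $\bar b \in B_k'$
such that $\phi_i(x, \bar b)$ is consistent, choose a realisation in $\cl(\bar
b)$. Let $B_{k+1}$ consist of $B_k'$ and these realisations.

Consider the pairs $(t, k)$ where $t \subseteq 2^\omega$ is finite and the
restrictions $\eta|_k$, for $\eta \in t$, are distinct. They form a directed set
if we put $(t, k) \leq (u, l)$ when $t \subseteq u$ and $k \leq l$. Let
$$B_{t,k} = B_k \cap \cl(a_{\eta|_k} : \eta \in t).$$
Let $h_{t,k} : B_{t,k} \to B_{t,k+1}$ be the restriction of any $f^k_\epsilon$
with $\epsilon(\eta|_k) = \eta(k)$ for all $\eta \in t$. By Lemma~\ref{split} it
does not depend on the choice of $\epsilon$. In particular $h_{u,k}$ extends
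$h_{t,k}$ whenever $(t,k) \leq (u,k)$. So the composites $B_{t,k} \to B_{t,l}
\subseteq B_{u,l}$ form a directed system of elementary maps. By compactness there
are elementary maps $e_{t,k} : B_{t,k} \to \C$ commuting with this system. Put
$$N_t = \bigcup_k e_{t,k}(B_{t,k}), \qquad N = \bigcup_t N_t.$$

Each $N_t$ is countable. The elements $e_{\{\eta\},k}(a_{\eta|_k})$ do not depend
on $k$ and are distinct for distinct $\eta \in 2^\omega$. Hence $|N| =
2^{\aleph_0}$.

Next we check that $N \preceq \C$. A consistent formula in one variable over $N$
has the form $\phi_i(x, e_{t,k}(\bar b))$, and we may take $k \geq i$. Then $\bar
b' = h_{t,k}(\bar b)$ lies in $B_k'$. So $\phi_i(x, \bar b')$ is realised in
$B_{k+1} \cap \cl(\bar b') \subseteq B_{t,k+1}$. Applying $e_{t,k+1}$ gives a
realisation of the original formula in $N$.

Finally let $\bar b \in N_t$ and $c \in \cl(\bar b) \cap N$. There is $(u, k)$
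with $t \subseteq u$ such that $\bar b c = e_{u,k}(\bar b' c')$ for some $\bar b'
\in B_{t,k}$ and $c' \in B_{u,k}$. As $e_{u,k}$ is elementary, $c' \in B_k \cap
\cl(\bar b') \subseteq B_{t,k}$. Hence $c \in N_t$. So the closure in $N$ of a
finite set is countable.
\end{proof}

The cardinal in this theorem is the best possible, even for supersimple theories.

\begin{proposition}
\label{example}
There is a supersimple $\aleph_0$-categorical theory that has a symmetric
strongly regular type and has no quasiminimal model of cardinality greater than
$2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Take relation symbols $P, E, R$ of arities $1, 2, 3$. Consider the finite
structures in which $E$ is an equivalence relation on the complement of $P$ and
$$R(x, y, z) \to E(x, y) \land x \neq y \land P(z).$$
They form a Fra\"\i ss\'e class: to amalgamate, take the disjoint union over the
base and close $E$ under transitivity. Let $T$ be the theory of the limit. It is
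$\aleph_0$-categorical and eliminates quantifiers.

Let $(G, S)$ be the random $4$-ary relation, which is supersimple. On $G \sqcup
G^2$ interpret $P$ as $G$ and $E$ as equality of first coordinates. Let $R$
consist of the triples $((u, v), (u, v'), z)$ with $v \neq v'$ and $S(u, v, v',
z)$. The extension axioms for $S$ give those for $T$. So $T$ is interpretable in
a supersimple theory, and is supersimple.

The formulas $\lnot P(x)$ and $\lnot E(x, b)$, for $b \in \C$, imply that no
instance of $R$ involving $x$ and parameters holds. So they determine a complete
invariant type $\p$. The closure of $A$ is the union of $P(\C)$ and the
$E$-classes meeting $A$. It follows that $\p$ is strongly regular and symmetric.

Now let $N \models T$ and let $Q$ be the set of pairs of distinct $E$-equivalent
elements of $N$. Then $|Q| = |N \setminus P(N)|$. View $R$ as a bipartite graph
between $Q$ and $P(N)$. By the extension axioms, distinct vertices on the same
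side have different sets of neighbours. Hence $|Q| \leq 2^{|P(N)|}$ and $|P(N)|
\leq 2^{|Q|}$. If $N$ is quasiminimal, one of $P(N)$ and $Q$ is countable, and so
$|N| \leq 2^{\aleph_0}$.
\end{proof}

\section{Theories with Stably Embedded Closures}

In the last example each new $E$-class defines new subsets of the thin set $P$.
We show that this is the only kind of obstruction to large quasiminimal models.
Up to and including Theorem~\ref{excellent}, $\p$ is symmetric and strongly
regular.

\begin{definition}
\label{se}
The type $\p$ has {\em stably embedded closures} if, for every $A$ of infinite
dimension and every $n$, each definable set contained in $\cl(A)^n$ is definable
over $\cl(A)$.
\end{definition}

We first show that the condition is necessary.

\begin{proposition}
\label{necessary}
If there is a $\p$-quasiminimal model $N$ with $|N| > 2^{\aleph_0}$, then $\p$
has stably embedded closures.
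\end{proposition}

\begin{proof}
Suppose that $A$ has infinite dimension and that $D \subseteq \cl(A)^n$ is
definable, but not over $\cl(A)$. Write $D = \phi(\C, \bar b)$ with $k =
\dim(\bar b/A)$ as small as possible. Then $k \geq 1$, and we may assume that
$b_1, \dots, b_k$ is a basis of $\bar b$ over $A$. Choose $\bar c \in A$ such
that $\bar b \in \cl(\bar c b_1 \dots b_k)$ and $D \subseteq X^n$ for a thin
$\bar c$-definable set $X$. Put $\bar d = \bar c b_2 \dots b_k$ and write $X =
\theta(\C, \bar d)$. Note that $b_1 \notin \cl(\bar d)$ and $\bar b \in \cl(\bar
d b_1)$.

We claim that if $\bar b' \equiv_{\bar d} \bar b$ and $\phi(\C, \bar b') = D$,
then $b_1' \in \cl(\bar d \bar b)$. Otherwise an automorphism over $\bar d \bar
b$ moves $b_1'$ into $A$. It preserves $D$. Since $\bar b' \in \cl(\bar d b_1')$,
it moves $\bar b'$ into $\cl(A b_2 \dots b_k)$. This contradicts the minimality
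of $k$.

By the claim and compactness there is $\psi(\bar y, \bar d) \in \tp(\bar b/\bar
d)$ such that $Z(\bar b, \bar d)$ is thin, where
$$Z(\bar y, \bar z) = \{y_1' : \bar y' \in \psi(\C, \bar z) \text{ and }
\phi(\C, \bar y') = \phi(\C, \bar y)\}.$$
As $\p$ is $\emptyset$-definable, there is an $L$-formula $\chi(\bar y, \bar z)$
saying that
\begin{itemize}
\item $\psi(\bar y, \bar z)$ holds and $\phi(\C, \bar y) \subseteq \theta(\C,
\bar z)^n$;
\item $\theta(\C, \bar z)$ and $Z(\bar y, \bar z)$ are thin.
\end{itemize}
Let $Y(\bar z)$ be the projection of $\chi(\C, \bar z)$ to the first coordinate.
The set $Y(\bar d)$ contains $b_1$, so it is not thin. By definability again,
there is $\bar e \in N$ such that $Y(\bar e)$ is not thin. Then $Y(\bar e) \cap
N$ has cardinality $|N|$.

For each $a \in Y(\bar e) \cap N$ choose $\bar b_a \in N$ that satisfies
$\chi(\bar y, \bar e)$ and has first coordinate $a$. The map $a \mapsto \phi(N,
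\bar b_a)$ takes values among the subsets of the countable set $\theta(N, \bar
e)^n$. Its fibre through $a$ lies in the countable set $Z(\bar b_a, \bar e) \cap
N$. Hence $|N| \leq 2^{\aleph_0}$, a contradiction.
\end{proof}

For the converse we show that types over closed sets are controlled by finitely
many parameters. In the next three lemmas we assume that $\p$ has stably embedded
closures.

\begin{lemma}
\label{extension}
Let $A$ have infinite dimension and let $\bar e$ be a tuple.
\begin{enumerate}
\item For every $\bar b$ there is $\bar b' \equiv_{\cl(A)} \bar b$ with $\bar b'
\ind_A \bar e$.
\item If $\bar b_1 \equiv_{\cl(A)} \bar b_2$ and $\bar b_i \ind_A \bar e$ for $i
= 1, 2$, then $\bar b_1 \equiv_{A \bar e} \bar b_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b_1, \dots, b_k$ be a basis of $\bar b$ over $A$. It suffices to realise
the following conditions on $\bar y$, which form a partial type over the small
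set $A \bar b \bar e$:
\begin{itemize}
\item $y_1, \dots, y_k$ is a Morley sequence over $A \bar e$;
\item $\phi(\C, \bar y) \cap X^n = \phi(\C, \bar b) \cap X^n$ for each
$L$-formula $\phi(x_1, \dots, x_n, \bar y)$ and each thin $A$-definable set $X$.
\end{itemize}
Any finitely many of the sets $\phi(\C, \bar b) \cap X^n$ are definable over a
single $\bar d \in \cl(A)$. Since $b_1, \dots, b_k$ are independent over $A \bar
d$, an automorphism over $A \bar d$ moves them to elements independent over $A
\bar e$. The image of $\bar b$ satisfies the first condition and the chosen
instances of the second. So the partial type is consistent.

(2) By (1) take $\bar b' \equiv_{\cl(A)} \bar b_1$ with $\bar b' \ind_A \bar b_1
\bar b_2 \bar e$. By symmetry and transitivity, $\bar e \ind_A \bar b_i \bar b'$
for each $i$. Suppose that $\phi(\bar b_i, \bar e) \land \lnot \phi(\bar b', \bar
e)$ holds for some $\phi \in L(A)$. By Lemma~\ref{finsat} we can replace $\bar e$
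by a tuple from $\cl(A)$, contradicting $\bar b_i \equiv_{\cl(A)} \bar b'$. Hence
$\bar b_1 \equiv_{A \bar e} \bar b' \equiv_{A \bar e} \bar b_2$.
\end{proof}

Call a complete type over a finite tuple $\bar d$ {\em stationary} if, for every
$\bar e$, all its realisations $\bar b$ with $\bar b \ind_{\bar d} \bar e$ have
the same type over $\bar d \bar e$. The key point is that adding one suitable
copy of a tuple to the base makes its type stationary.

\begin{lemma}
\label{copy}
For all $\bar b$ and $\bar c$ there is $\bar b'$ such that $\bar b' \ind_{\bar c}
\bar b$ and $\tp(\bar b/\bar c \bar b')$ is stationary.
\end{lemma}

\begin{proof}
Let $I$ be a sequence of length $\omega$, independent over $\bar b \bar c$. By
Lemma~\ref{extension}(1) choose $\bar b' \equiv_{\cl(\bar c I)} \bar b$ with
$\bar b' \ind_{\bar c I} \bar b$. Then
$$\dim(\bar b'/\bar c I \bar b) = \dim(\bar b'/\bar c I) = \dim(\bar b/\bar c I)
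= \dim(\bar b/\bar c) = \dim(\bar b'/\bar c).$$
So $\bar b' \ind_{\bar c} \bar b$, and $I$ is independent over $\bar c \bar b
\bar b'$.

Let $\bar b_1, \bar b_2$ realise $\tp(\bar b/\bar c \bar b')$, with $\bar b_i
\ind_{\bar c \bar b'} \bar e$. Choose $J$ of length $\omega$, independent over
$\bar c \bar b' \bar b_1 \bar b_2 \bar e$. For each $i$ there is an automorphism
over $\bar c \bar b'$ that sends $\bar b$ to $\bar b_i$. The image of $I$ is
independent over $\bar c \bar b' \bar b_i$, so we may assume that it is $J$. The
automorphism then maps $\cl(\bar c I)$ onto $\cl(\bar c J)$. Therefore
$$\bar b_1 \equiv_{\cl(\bar c J)} \bar b' \equiv_{\cl(\bar c J)} \bar b_2.$$
By transitivity $\bar b_i \ind_{\bar c} \bar b' \bar e J$, and hence $\bar b_i
\ind_{\bar c J} \bar b' \bar e$. Lemma~\ref{extension}(2), with $A = \bar c J$,
gives $\bar b_1 \equiv_{\bar c \bar b' \bar e} \bar b_2$.
\end{proof}

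We say that $H \subseteq M$ is {\em closed in $M$} if $\cl(H) \cap M = H$.

\begin{lemma}
\label{model}
There is a countable $\aleph_0$-homogeneous model $M$ of infinite dimension with
the following property. If $H$ is closed in $M$ and has infinite dimension, and
$\bar b \in M$, then there is $\bar d \in H$ such that $\bar b \ind_{\bar d} H$
and $\tp(\bar b/\bar d)$ is stationary.
\end{lemma}

\begin{proof}
By the usual chain argument there is a countable $\aleph_0$-homogeneous model $M$
of infinite dimension that contains, for all $\bar b, \bar c \in M$, a tuple
$\bar b'$ as in Lemma~\ref{copy}.

Given $H$ and $\bar b$, choose $\bar c \in H$ with $\bar b \ind_{\bar c} H$, and
take the corresponding $\bar b' \in M$. Let $\bar a' \subseteq \bar b'$ be a
basis of $\bar b'$ over $\bar c$. It is independent over $\bar c \bar b$. Choose
$\bar a'' \in H$ of the same length, also independent over $\bar c \bar b$. By
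homogeneity there is $\bar b'' \in M$ with $\bar a' \bar b' \equiv_{\bar c \bar
b} \bar a'' \bar b''$. Then $\bar b'' \in \cl(\bar c \bar a'') \cap M \subseteq
H$, and $\tp(\bar b/\bar c \bar b'')$ is stationary. Take $\bar d = \bar c \bar
b''$.
\end{proof}

We recall what we need from \cite{bhhkk}. A {\em partial embedding} is a partial
map that preserves quantifier free formulas.

\begin{definition}
A structure $M$ in a countable language, with a pregeometry $\cl_M$, is a {\em
quasiminimal pregeometry structure} if the following hold.
\begin{enumerate}
\item[QM1.] Whether $a \in \cl_M(\bar b)$ depends only on the quantifier free
type of $a \bar b$.
\item[QM2.] $M$ has infinite dimension.
\item[QM3.] Closures of finite sets are countable.
\item[QM4.] If $g$ is a partial embedding of a countable closed set $H$ onto a
closed set $H'$, and $a \in M \setminus H$, $a' \in M \setminus H'$, then $g \cup
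\{(a, a')\}$ is a partial embedding.
\item[QM5.] Let $H, H' \subseteq M$ be countable and closed, or empty. If $g : H
\bar b \to M$ is a partial embedding with $g(H) = H'$, and $a \in \cl_M(H \bar
b)$, then $g$ extends to a partial embedding $H \bar b a \to M$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite[Theorem 2.3 and its proof]{bhhkk}}]
\label{bhhkkfact}
Let $M$ be a quasiminimal pregeometry structure. Let $\mathcal K(M)$ be the least
class that contains the closed substructures of $M$ and is closed under
isomorphisms and unions of chains of closed embeddings. Then $\mathcal K(M)$ is a
quasiminimal excellent class. Its members satisfy the axioms above, except
possibly QM2, and up to isomorphism there is exactly one member of each cardinal
dimension.
\end{fact}

For a countable model $M_0$, let $T^+(M_0)$ be the theory of $\C$ expanded by
constants for the elements of $M_0$ and by predicates for all
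$\emptyset$-definable relations. It eliminates quantifiers.

\begin{theorem}
\label{excellent}
Let $\p$ be a symmetric strongly regular type with stably embedded closures. Then
for some countable model $M_0$ there is a quasiminimal excellent class of models
$N$ of $T^+(M_0)$, with pregeometries $X \mapsto \cl(M_0 X) \cap N$, that has one
member of each dimension. In particular $T$ has $\p$-quasiminimal models of all
uncountable cardinalities.
\end{theorem}

\begin{proof}
Take $M$ from Lemma~\ref{model}. Split a basis of $M$ into two infinite parts and
let $M_0$ be the closure in $M$ of one of them. It is a model by
Lemma~\ref{finsat}. Regard $M$ as a model of $T^+(M_0)$, with $\cl_M(X) = \cl(M_0
X) \cap M$. A map is a partial embedding exactly when its union with the identity
on $M_0$ is $L$-elementary. Axioms QM1 and QM4 follow from the invariance of
$\p$, and QM2 and QM3 are clear.

We check QM5, writing types and dimensions in the original language. The case $H
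= \emptyset$ is equivalent to the case $H = H' = M_0$. So we may assume that $H$
is closed in $M$ and contains $M_0$. In particular it has infinite dimension. Let
$g : H \bar b \to M$ be a partial embedding and let $a \in \cl(H \bar b) \cap M$.
By Lemma~\ref{model} there is $\bar d \in H$ such that $\bar b a \ind_{\bar d} H$
and $\tp(\bar b a/\bar d)$ is stationary. By homogeneity there is $a' \in M$ with
$\bar d \bar b a \equiv g(\bar d) g(\bar b) a'$.

Extend $g$ to an automorphism $\tau$ of $\C$ and put $a^* = \tau^{-1}(a')$. Then
$\bar b a^* \equiv_{\bar d} \bar b a$, and
$$\dim(\bar b a^*/H) \geq \dim(\bar b/H) = \dim(\bar b a/H) = \dim(\bar b a/\bar
d) = \dim(\bar b a^*/\bar d).$$
So $\bar b a^* \ind_{\bar d} H$. By stationarity $\bar b a^* \equiv_H \bar b a$.
Applying $\tau$, we see that $g \cup \{(a, a')\}$ is elementary. This proves QM5.

Now apply Fact~\ref{bhhkkfact}. By Lemma~\ref{finsat} the closed substructures of
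$M$ are models of $T^+(M_0)$. Embeddings between such models are elementary. So
being a model of $T^+(M_0)$ with the stated pregeometry is preserved under unions
of chains of closed embeddings, and holds for every member of $\mathcal K(M)$. By
QM3 the member of uncountable dimension $\kappa$ has cardinality $\kappa$, and
its reduct to $L$ is $\p$-quasiminimal.
\end{proof}

We can now put the three constructions together.

\begin{theorem}
\label{main}
Let $\p$ be a strongly regular type in a countable theory $T$. The cardinalities
of the $\p$-quasiminimal models of $T$ are exactly
\begin{enumerate}
\item $\aleph_1$, if $\p$ is not symmetric;
\item all $\kappa$ with $\aleph_1 \leq \kappa \leq 2^{\aleph_0}$, if $\p$ is
symmetric but does not have stably embedded closures;
\item all uncountable cardinals, if $\p$ is symmetric and has stably embedded
closures.
\end{enumerate}
\end{theorem}

\begin{proof}
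The first case is Theorem~\ref{alephone}. The second follows from
Theorem~\ref{continuum}, Proposition~\ref{necessary} and the downward
L\"owenheim--Skolem theorem. The third is Theorem~\ref{excellent}.
\end{proof}

\begin{theorem}
\label{hanf}
For any countable complete theory $T$, the class of cardinalities of its
quasiminimal models is one of
$$\emptyset, \qquad \{\aleph_1\}, \qquad \{\kappa : \aleph_1 \leq \kappa \leq
2^{\aleph_0}\}, \qquad \{\kappa : \kappa \geq \aleph_1\},$$
and each of these occurs. In the last case $T^+(M_0)$ has, for some countable
model $M_0$, a quasiminimal excellent class of models with a member of each
dimension. The Hanf number, that is the least $\kappa$ such that every countable
theory with a quasiminimal model of cardinality at least $\kappa$ has arbitrarily
large ones, is $(2^{\aleph_0})^+$.
\end{theorem}

\begin{proof}
Suppose that $T$ has a quasiminimal model $N$ with $|N| > \aleph_1$. By
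Fact~\ref{ptfact}, after naming countably many constants, $N$ is
$\p$-quasiminimal for a symmetric strongly regular $\p$. By Theorem~\ref{main}
there are quasiminimal models in all uncountable cardinalities up to
$2^{\aleph_0}$. If $N$ can be chosen with $|N| > 2^{\aleph_0}$, then
Proposition~\ref{necessary} and Theorem~\ref{excellent} give the excellent class
and models in all uncountable cardinalities. So only the four listed classes are
possible.

A real closed field is never quasiminimal, since $x \mapsto -x$ exchanges its
positive and negative elements. The theory of dense linear orders has the
quasiminimal model $\omega_1 \times \mathbb Q$, ordered lexicographically. It has
no larger one by Fact~\ref{ptfact}, since no non-algebraic type in it is
symmetric. Proposition~\ref{example} with Theorem~\ref{continuum} gives the third
class, and any strongly minimal theory gives the fourth. The value of the Hanf
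number follows.
\end{proof}

\section{Stable Theories and Difference Fields}

It remains to verify the criterion in particular theories. For stable theories
this is immediate.

\begin{corollary}
\label{stable}
The conclusion of Theorem~\ref{excellent} holds for every strongly regular type
in a stable theory. It also holds for every symmetric strongly regular type in a
theory with definable Skolem functions.
\end{corollary}

\begin{proof}
In a stable theory indiscernible sequences are totally indiscernible, so $\p$ is
symmetric. A definable $D \subseteq \cl(A)^n$ lies in $X^n$ for a thin
$A$-definable $X$. By definability of types over $X$, the set $D$ is definable
over $A \cup X \subseteq \cl(A)$. With definable Skolem functions, the
construction of \cite[Section 4]{hay} gives arbitrarily large $\p$-quasiminimal
models, so Proposition~\ref{necessary} applies.
\end{proof}

From now on $T$ is a completion of ACFA, the theory of existentially closed
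fields with an automorphism $\sigma$. The characteristic is arbitrary. Difference
subfields are closed under $\sigma$ and $\sigma^{-1}$. A finite extension of a
difference field is {\em $\sigma$-stable} if it is preserved by some extension of
$\sigma$ to the algebraic closure. To avoid confusion with independence in the
sense of $\cl$, we use the word {\em free} for algebraic independence of tuples
or fields.

\begin{fact}[{\cite[(1.5), (1.7), (2.8), (2.11)]{ch}}]
\label{chfact}
\leavevmode
\begin{enumerate}
\item $\acl(A)$ is the least algebraically closed difference subfield containing
$A$. Isomorphisms between algebraically closed difference subfields of $\C$ are
elementary.
\item All elements transformally transcendental over a difference subfield have
the same type over it.
\item (Babbitt) If a difference field has no proper finite $\sigma$-stable
extension, then any two extensions of $\sigma$ to its algebraic closure are
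conjugate over it.
\end{enumerate}
\end{fact}

Let $\p$ be the global type of a transformally transcendental element. Then
$\cl(A)$ consists of the elements transformally algebraic over the difference
field generated by $A$. This is a pregeometry, so $\p$ is symmetric and strongly
regular.

The stable embeddedness of the fixed field can be proved by controlling finite
$\sigma$-stable extensions and applying Babbitt's theorem (see \cite[Section
2]{chatz}). We follow the same plan for $\cl(A)$. Related results on types over
closures appear in \cite{bchm}. In the next two lemmas $K \subseteq F$ are
algebraically closed difference subfields with $\cl(K) \cap F = K$.

\begin{lemma}
\label{mixing}
For every $\bar a \in F$ there is $m > 0$ such that the tuples $\bar a, \sigma^m
\bar a, \sigma^{2m} \bar a, \dots$ form a free family over $K$.
\end{lemma}

\begin{proof}
Let $G_m = K(\sigma^i \bar a : i \geq m)^{\mathrm{alg}}$ and $G = \bigcap_{m \geq
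0} G_m$. Then $\sigma(G) = G$. We claim that $G = K$.

Suppose that $u \in G \setminus K$. Then $u \notin \cl(K)$, so we can extend $u$
by coordinates of $\bar a$ to a $\cl$-basis $\bar t$ of $u \bar a$ over $K$. Put
$K' = K(\sigma^i \bar t : i \geq 0) \subseteq G_0$. Each coordinate $v$ of $\bar
a$ satisfies a nontrivial difference equation over the difference field generated
by $K \bar t$. Applying a large power of $\sigma$ to it, we find $r \geq 0$ such
that $\sigma^r v$ is algebraic over $K'(v, \dots, \sigma^{r-1} v)$. Since
$\sigma(K') \subseteq K'$, all $\sigma^i v$ with $i \geq r$ are algebraic over
this field. Hence $\td(G_0/K')$ is finite. But the elements $\sigma^{-i} u$, for
$i > 0$, lie in $G_0$ and are algebraically independent over $K'$. This
contradiction proves the claim.

The algebraic locus of $\bar a$ over $G_m$ is absolutely irreducible and grows
with $m$. So it is eventually constant. Its field of definition then lies in
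every $G_m$, hence in $K$. Thus for large $m$ the tuple $\bar a$ is free from
$G_m$ over $K$. It follows that each $\sigma^{jm} \bar a$ is free from
$G_{(j+1)m}$ over $K$, as required.
\end{proof}

\begin{lemma}
\label{nostable}
Let $\bar c \in \cl(K)$ and $E = \acl(K \bar c)$. Then $E$ and $F$ are linearly
disjoint over $K$, and the compositum $EF$ has no proper finite $\sigma$-stable
extension.
\end{lemma}

\begin{proof}
Suppose that $\bar a \in F$ and $r = \td(\bar a/K) > \td(\bar a/E)$. Take the
first $j$ tuples of the family in Lemma~\ref{mixing}. Together they have
transcendence degree $jr$ over $K$, and at most $j(r-1)$ over $E$, since
$\sigma(E) = E$. So $\td(E/K) \geq j$ for every $j$. But $\td(E/K)$ is finite, as
$\bar c \in \cl(K)$. Hence $E$ and $F$ are free over $K$. Since $K$ is
algebraically closed, they are linearly disjoint over it.

The field $EF$ is perfect, so any finite extension has the form $EF(\alpha)$.
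Suppose that it is preserved by an extension $\tau$ of $\sigma$ to
$(EF)^{\mathrm{alg}}$. Choose $\bar a \in F$ such that $\alpha$ is algebraic over
$E(\bar a)$, and take $m$ from Lemma~\ref{mixing}. Put $\bar b = \sigma^m \bar a$
and $\beta = \tau^m \alpha$. Then $EF(\alpha) = EF(\beta)$, so $\alpha \in E(\bar
w, \beta)$ for some $\bar w \in F$. Let $\bar t \subseteq \bar w$ be a
transcendence basis of $\bar w$ over $K(\bar a, \bar b)$. We have
$$\bar w \in K(\bar a, \bar b, \bar t)^{\mathrm{alg}}, \qquad \beta \in E(\bar
b)^{\mathrm{alg}}, \qquad \alpha \in E(\bar w, \beta).$$
Express these three facts by polynomial equations, together with the nonvanishing
of the leading coefficients and of the denominator. Quantifying existentially
over $\bar w$ and $\beta$, we get a formula $\psi(\bar y, \bar z)$ in the
language of rings, over $E(\bar a)^{\mathrm{alg}}$, that is satisfied by $\bar b
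\bar t$.

The tuple $\bar b \bar t$ is free from $\bar a$ over $K$, and $F$ is free from
$E$ over $K$. So $\bar b \bar t$ is free from $E(\bar a)^{\mathrm{alg}}$ over
$K$. In algebraically closed fields a nonforking extension of a type over a model
is finitely satisfiable in that model. Hence $\psi$ has a solution in $K$. The
corresponding witnesses satisfy $\bar w' \in K(\bar a)^{\mathrm{alg}} \subseteq
F$, $\beta' \in E$ and $\alpha \in E(\bar w', \beta')$. So $\alpha \in EF$.
\end{proof}

\begin{theorem}
\label{acfa}
In every completion of ACFA the transformally transcendental type has stably
embedded closures. Hence the conclusion of Theorem~\ref{excellent} holds. In
particular there are quasiminimal models of all uncountable cardinalities.
\end{theorem}

\begin{proof}
Let $D \subseteq \cl(A)^n$ be definable over $\bar b$. Put $F = \acl(A \bar b)$
and $K = F \cap \cl(A)$. Then $K$ is an algebraically closed difference subfield
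with $\cl(K) = \cl(A)$, so the two lemmas apply. It suffices to show that $D$ is
invariant under $\Aut(\C/K)$, for then it is definable over $K$.

Let $\bar c \in D$ and $g \in \Aut(\C/K)$. Put $E = \acl(K \bar c)$ and $E' =
g(E)$. By Lemma~\ref{nostable} both are linearly disjoint from $F$ over $K$. So
$g|_E$ and the identity on $F$ combine to an isomorphism of difference fields $EF
\to E'F$. By Lemma~\ref{nostable} and Fact~\ref{chfact}(3), it extends to an
isomorphism of the algebraic closures that commutes with $\sigma$. This map is
elementary by Fact~\ref{chfact}(1). Hence $g(\bar c) \equiv_F \bar c$, and so
$g(\bar c) \in D$.
\end{proof}

\section{Conclusion}

Above $\aleph_1$, the existence of quasiminimal models is governed by two
properties of the generic type: symmetry and the stable embeddedness of closures.
No stability assumption on the theory is needed. At $\aleph_1$ itself
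Theorem~\ref{alephone} gives only a sufficient condition. Keisler's completeness
theorem \cite{keisler} gives a syntactic criterion for a theory to have some
quasiminimal model, but we do not know a criterion in terms of global types.

The excellent class of Theorem~\ref{excellent} is obtained after naming a
countable model, and it depends on the choices made in Lemma~\ref{model}. For
$\omega$-stable theories the class in \cite{hay} is canonical, since it consists
of the prime models over Morley sequences. It would be interesting to know for
which other theories there is a canonical choice.

\end{document}
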